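\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark.} }{\par\medskip}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\bf C}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\m}{{\bf m}}
\begin{document}
\centerline{\bf KOSZUL PROPERTY OF RINGS OF}
\centerline{\bf AUTOMORPHIC FORMS OF DEEP LEVEL}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the ring $R(X,L)=\bigoplus_{q\ge0}H^0(X,L^q)$,
where $X$ is a smooth compact quotient of a bounded symmetric domain and $L$
is the canonical bundle $K$ or another automorphic line bundle. For a curve,
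the theorems of Noether and Petri say that the canonical ring is generated in
degree 1 with quadratic relations, unless the curve is hyperelliptic,
trigonal or a plane quintic. In that case the ring is even Koszul \cite{VF},
\cite{PP} (the definition is recalled in section 2).

In higher dimension the corresponding problem concerns {\it deep} coverings
of $X$, that is, finite unramified Galois coverings of large injectivity
radius. They exist because $\pi_1(X)$ is residually finite. S.-K. Yeung proved
that $K$ is very ample on a deep covering \cite{Y1}, and that for certain
domains some smaller fractional powers of $K$ are very ample too \cite{Y2}.
J.-M. Hwang and W.-K. To \cite{HT} obtained Green's property $N_p$ for
pluricanonical embeddings of ball quotients of large injectivity radius, and
Y. Sung \cite{S} obtained it for $K^2$ on deep coverings for all domains.
These results on syzygies come from vanishing theorems, which need
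$L\ot K^{-1}$ to be positive. They leave open whether the canonical ring
itself is generated in degree 1, quadratic or Koszul.

We show that {\it the canonical ring of every sufficiently deep covering is
generated in degree 1 and Koszul}. The same is true for every $L$ whose weight
belongs to the holomorphic discrete series (Theorem \ref{main}). This range
extends below the canonical weight. For a quotient of the $n$-ball it contains
all $L$ with $c_1(L)=t\,c_1(K)$, $t>n/(n+1)$, and for a curve of genus $g$ it
contains all $L$ of degree $\ge g$. In the same range we also obtain $N_p$
(Theorem \ref{np}).

The Koszul property amounts to infinitely many vanishing statements, and the
depth of the covering must not depend on which of them we consider. We deduce
all of them from one inequality for the eigenvalues of an operator in
degree 3. On the domain these eigenvalues can be computed, and the inequality
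passes to deep coverings.

Let us fix the notation. Let $D=D_1\times\dots\times D_l\subset\C^n$ be a
product of irreducible bounded symmetric domains in their standard circled
realizations, and let $G={\rm Aut}(D)^0$. The Bergman kernel of $D_i$ is a
multiple of $h_i(z,w)^{-\kappa_i}$, where $h_i$ is the Jordan triple
determinant, $h_i(z,0)=1$, and $\kappa_i\ge2$ is the genus of $D_i$. For the
$n$-ball, $h=1-\langle z,w\rangle$ and $\kappa=n+1$. Given
$\la=(\la_1,\dots,\la_l)\in{\bf R}^l$, put
$$k(z,w)=\prod_i h_i(z,w)^{-\la_i}.$$
Let $X=\Gamma\backslash D$ with $\Gamma$ discrete, cocompact and
torsion-free; distances refer to the Bergman metric. A Hermitian holomorphic
line bundle $L$ on $X$ {\it has weight} $\la$ if its pull-back to $D$ has a
holomorphic frame of squared length $k(z,z)^{-1}$. Thus $K$ has weight
$\kappa$. We assume throughout that
$$\la_i>\kappa_i-1\quad\hbox{for all }i.\eqno(*)$$
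Let $\mu$ be an invariant measure on $D$ and put $d\mu_q=k(z,z)^{-q}d\mu$.
Under $(*)$ the measures $\mu_q$, $q\ge1$, are finite, and the space $H_q$ of
holomorphic functions in $L^2(\mu_q)$ has the reproducing kernel $d_qk^q$,
where $d_q=\mu_q(D)^{-1}$. If $(*)$ fails, then $H_1=0$ (see \cite{FK}). We
normalize $\mu$ by $d_1=1$.

Fix a sequence of finite unramified Galois coverings $X_j\to X$ whose
injectivity radii tend to infinity. Give $V_j=H^0(X_j,L)$ the $L^2$ metric and
let $b_j(x,z)$ be its reproducing kernel, holomorphic in $x$. We write
$|\ph|_x$ for the length of a section $\ph$ at $x$, and similarly for several
variables. By the mean value inequality there is a constant $C$ independent of
$j$ such that
\begin{equation}\label{mean}
|v|_x\le C\|v\|\quad(v\in V_j),\qquad |b_j|_{x,z}\le C^2.
\end{equation}

The curvature of $L$ is $G$-invariant. So for any point of $X_j$ we can choose
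a uniformization $D\to X_j$ sending $0$ to this point, together with a frame
of $L$ of squared length $k(z,z)^{-1}$. We call this a {\it chart} centered at
the point. In a chart, sections are holomorphic functions on $D$, and integrals
over $X_j$ are integrals over the Dirichlet domain $\Omega_j$ of $0$. Every
compact subset of $D$ lies in $\Omega_j$ for large $j$. By Montel's theorem,
sections of uniformly bounded length have a subsequence converging locally
uniformly on $D$.

The only global information we need about the $X_j$ is the following lemma. It
is a form of the theorems of Kazhdan \cite{Kz} and DeGeorge--Wallach \cite{DW}
(for $L=K$ see also \cite{YY}). We give its proof in section 3.

\begin{lem}\label{berg}
For any choice of charts and any $x\in D$, the functions
$1_{\Omega_j}b_j(\cdot,x)$ converge to $k(\cdot,x)$ locally uniformly and in
$L^2(\mu_1)$.
\end{lem}

We use it in the following way. Let $q\ge2$, and let $\ph_j\in H^0(X_j,L^q)$
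have uniformly bounded length and converge in some charts to $\ph$. Then for
$x_1,\dots,x_q\in D$
\begin{equation}\label{lim}
\int_{X_j}\ph_j(z)\prod_{s=1}^q b_j(x_s,z)\,d\mu_q(z)\ \longrightarrow\
\int_D\ph(z)\prod_{s=1}^q k(x_s,z)\,d\mu_q(z),
\end{equation}
and the last integral converges absolutely. Indeed, the product of two of the
kernels converges in $L^1$, while the other factors have bounded length and
converge pointwise.

The analogue of Noether's theorem already shows the method. Let
$m_q:V_j^{\ot q}\to H^0(X_j,L^q)$ be the multiplication. If tensors are viewed
as sections on $X_j^q$, it is the restriction to the diagonal, and its adjoint
is
\begin{equation}\label{adj}
(m_q^*\ph)(x_1,\dots,x_q)=\int_{X_j}\ph(z)\prod_s b_j(x_s,z)\,d\mu_q(z).
\end{equation}
Put $S_q=d_q\,m_qm_q^*$.

\begin{prop}\label{noether}
Let $q\ge2$. There are numbers $\epsilon_j\to0$ such that
$\max|S_q\ph-\ph|\le\epsilon_j\max|\ph|$ for all $\ph\in H^0(X_j,L^q)$. In
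particular $m_q$ is surjective for large $j$.
\end{prop}

\Pf. Otherwise, along a subsequence, there are sections $\ph_j$ with
$\max|\ph_j|=1$ and points at which $|S_q\ph_j-\ph_j|\ge\epsilon>0$. Center
the charts at these points and pass to a limit $\ph$. Since $k(0,z)=1$, formula
(\ref{lim}) gives $(S_q\ph_j)(0)\to d_q\int_D\ph\,d\mu_q$. The probability
measure $d_q\mu_q$ is invariant under $z\mapsto e^{i\theta}z$, so this limit
equals $\ph(0)$, a contradiction. When $\epsilon_j<1$ the operator $S_q$ is
invertible, so $m_q$ is surjective. \qed

\section{Some Hermitian linear algebra}

This section gives a criterion for a commutative quadratic algebra to be Koszul
which involves only tensors of degree 3. All spaces here are
finite-dimensional and Hermitian.

A graded algebra $A=\C\oplus A_1\oplus\dots$ is {\it Koszul} if
${\rm Tor}^A_i(\C,\C)$ is concentrated in degree $i$ for every $i$. Let
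$A=T(V)/(J)$ with $J\subset V\ot V$, and put
$E_b=\bigcap_iV^{\ot i}\ot J\ot V^{\ot(b-i-2)}$, $E_1=V$, $E_0=\C$. By
\cite{P}, $A$ is Koszul if and only if the complex
\begin{equation}\label{kos}
\dots\to A_{a-1}\ot E_{b+1}\to A_a\ot E_b\to A_{a+1}\ot E_{b-1}\to\dots
\end{equation}
is exact for $a+b>0$. The differential multiplies an element of $A$ by the
first tensor factor of $E_b$.

For subspaces $M,N$ with orthogonal projections $P_M,P_N$, let $c(M,N)$ be the
largest eigenvalue of $P_MP_NP_M$ different from 1, or zero if there is none.
Then
\begin{equation}\label{angle}
\|P_Nf\|^2\le c(M,N)\|f\|^2\quad\hbox{for }f\in M,\ f\perp M\cap N.
\end{equation}
The ambient space is an orthogonal sum of lines and irreducible planes
invariant under both projections. In each of the planes $M$ and $N$ cut out two
lines, and $c(M,N)$ is the largest squared cosine of the angle between such
lines. Hence $c(M,N)=c(N,M)=c(M^\perp,N^\perp)$.

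The idea of proving exactness by bounding such angles comes from group
cohomology (Dymara and Januszkiewicz \cite{DJ}). The next lemma is a special
case of an inequality of Kassabov \cite{Ka}.

\begin{lem}\label{kass}
If $P_W$ commutes with $P_N$, then
$c(W\cap M,N)\le c(M,N)/(1-c(W,M))$.
\end{lem}

\Pf. We may assume that $s=c(W\cap M,N)>0$. Choose unit vectors
$f\in W\cap M$ and $g\in N$ with $P_Nf=\sqrt s\,g$ and
$P_{W\cap M}\,g=\sqrt s\,f$. Since $P_N$ preserves $W$, we have $g\in W$. Put
$g_0=P_{M\cap N}\,g$ and $z=\|g_0\|^2$. Then $P_{M\cap N}f=\sqrt s\,g_0$.
Applying (\ref{angle}) to $f-\sqrt s\,g_0$ we get
$$s(1-z)\le c(M,N)(1-sz).$$
Next, $w=g-\sqrt s\,f$ lies in $W$ and is orthogonal to $W\cap M$, while
$v=g_0-\sqrt s\,zf$ lies in $M$. We have $\|w\|^2=1-s$, $\|v\|^2=z(1-sz)$ and
$\langle w,v\rangle=z(1-s)$. So (\ref{angle}) gives
$z(1-s)\le c(W,M)(1-sz)$, which is the same as
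$$1-z\ge(1-c(W,M))(1-sz).$$
As $1-sz>0$, the two displayed inequalities imply the assertion. \qed

Let $\sigma$ denote the transposition of the first two factors of a tensor
power of $V$.

\begin{thm}\label{crit}
Let $A=T(V)/(J)$ be a commutative quadratic algebra and let
$U=J^\perp\subset V\ot V$. Assume that the self-adjoint operator
$\tau=P_{V\ot U}\,\sigma$ on $V\ot U$ has no eigenvalue in the open interval
$(1/2,1)$. Then $A$ is Koszul.
\end{thm}

\Pf. Put $P=P_{V\ot U}$. Since $A$ is commutative, $U$ consists of symmetric
tensors, so the transposition $(23)$ is the identity on $V\ot U$. Hence, for a
permutation $\pi$ of the three factors, the operator $P\pi$ on $V\ot U$ equals
$1$ if $\pi$ fixes the first factor, and equals $\tau$ otherwise. The sum of
all six permutations is a nonnegative operator, so $2+4\tau\ge0$. Thus all
eigenvalues of $\tau$ other than 1 lie in $[-1/2,1/2]$. Furthermore
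$P_{U\ot V}=(13)P(13)$, so $PP_{U\ot V}=\tau^2$ on $V\ot U$. Therefore
$$c(U\ot V,V\ot U)\le1/4.$$

Fix a total degree $d$ and let
$M_i=V^{\ot(i-1)}\ot U\ot V^{\ot(d-i-1)}$ for $0<i<d$. Put
$$W_a=M_1\cap\dots\cap M_{a-1},\qquad
W'_a=M_{a+1}^\perp\cap\dots\cap M_{d-1}^\perp.$$
We have $c(W_1,M_1)=0$. The projections onto $W_a$ and $M_{a+1}$ commute, so
Lemma \ref{kass} gives $c(W_{a+1},M_{a+1})\le\frac14(1-c(W_a,M_a))^{-1}$. By
induction $c(W_a,M_a)<1/2$ for all $a$. The same argument for the spaces
$M_i^\perp$, taken in the reverse order, gives $c(W'_a,M_a^\perp)<1/2$.

The complex (\ref{kos}) is clearly exact at the terms with $a=0$ or $b=0$, so
let $a,b\ge1$ and $a+b=d$. Identify $A_a$ with the orthogonal complement
$U_a\subset V^{\ot a}$ of the space of relations. Then
$A_a\ot E_b=W_a\cap W'_a$, and the differentials become orthogonal
projections. Let $f\in A_a\ot E_b$ be a cycle orthogonal to all boundaries.
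Being a cycle means that $f$ is orthogonal to
$U_{a+1}\ot V^{\ot(b-1)}=W_a\cap M_a$. The second condition means that $f$ is
orthogonal to $U_{a-1}\ot E_{b+1}$. As $f\in U_{a-1}\ot V^{\ot(b+1)}$, it is
then orthogonal to $V^{\ot(a-1)}\ot E_{b+1}=W'_a\cap M_a^\perp$. By
(\ref{angle}),
$$\|f\|^2=\|P_{M_a}f\|^2+\|P_{M_a^\perp}f\|^2\le
\bigl(c(W_a,M_a)+c(W'_a,M_a^\perp)\bigr)\|f\|^2.$$
The coefficient on the right is less than 1, so $f=0$. \qed

\begin{rem} The step from the bound $1/4$ to exactness is closely related to
the decomposition theorem of Grinbaum-Reizis and Oppenheim \cite{GO} for
subspaces with a positive definite cosine matrix. Here the relevant matrix is
that of the Coxeter diagram $A_{d-1}$.
\end{rem}

\section{Bergman kernels of the coverings}

Here we prove Lemma \ref{berg}. The argument is the standard one: normal
families give an upper bound, and the index theorem shows that it is attained
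on average. We include it because we need fractional weights.

\begin{lem}\label{dim}
One has $\dim V_j/\mu(X_j)\to1$.
\end{lem}

\Pf. First, the $\la_i$ are rational. Indeed, on a finite covering of $X$ whose
group lies in $G$ we have $K=\bigotimes K_i$ according to the factors of $D$,
and $c_1(L)=\sum(\la_i/\kappa_i)c_1(K_i)$. The classes $c_1(K_i)$ are rational,
and they are linearly independent because they are represented by independent
parallel forms.

So on $D$ the bundles $L$ and $K^{1/2}$ are homogeneous under a finite covering
of $G$. Up to a constant, $\bar\partial+\bar\partial^*$ on $L$-valued
$(0,*)$-forms is the Dirac operator twisted by $L\ot K^{-1/2}$. By a theorem of
Atiyah and Schmid \cite[\S9]{AS}, for a connected semisimple group with finite
center and a compact Cartan subgroup, the $L^2$-kernel of the Dirac operator
twisted by an irreducible homogeneous bundle is either zero or an irreducible
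representation. In our case it contains the invariant subspace $H_1\ne0$. Hence
$D$ carries no nonzero $L$-valued $L^2$ harmonic $(0,\nu)$-forms with $\nu>0$.
Atiyah's $L^2$ index theorem \cite{A} now gives
$$\chi(X_j,L)=\int_{\Omega_j}k(z,z)\,d\mu_1=\mu(X_j).$$

For $\nu>0$ let $\delta_j$ be the maximum of $|\alpha|_x$ over all $x\in X_j$
and all harmonic $L$-valued $(0,\nu)$-forms $\alpha$ with $\|\alpha\|\le1$.
Then $\delta_j\to0$. Otherwise we could center the charts at the points of
maximum and, by elliptic estimates, extract a nonzero $L^2$ harmonic limit
on $D$. Since $h^\nu(X_j,L)\le\binom n\nu\delta_j^2\,\mu(X_j)$, the lemma
follows. \qed

\noindent{\it Proof of Lemma \ref{berg}}. By (\ref{mean}), any subsequence of
the $b_j$ has a further subsequence converging locally uniformly on $D\times D$
to some $b$. Put $u=b(\cdot,x)$. Since
$\int_{\Omega_j}|b_j(z,x)|^2d\mu_1(z)=b_j(x,x)$, Fatou's lemma gives $u\in H_1$
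and
\begin{equation}\label{cs}
\|u\|^2\le u(x)=\langle u,k(\cdot,x)\rangle\le\|u\|\,k(x,x)^{1/2}.
\end{equation}
Thus $b(x,x)\le k(x,x)$. As the centers of the charts are arbitrary, the
functions $\beta_j(x)=|b_j|_{x,x}$ on $X_j$ satisfy $\limsup\max\beta_j\le1$.

The coverings are Galois, so each $\beta_j$ is a function on the fixed compact
manifold $X$. These functions are equicontinuous by (\ref{mean}) and Cauchy's
estimates. Their mean values $\dim V_j/\mu(X_j)$ tend to 1. It follows that
$\beta_j\to1$ uniformly. Therefore $u(x)=k(x,x)$, both inequalities in
(\ref{cs}) are equalities, and $u=k(\cdot,x)$. This proves locally uniform
convergence. The squared norms $b_j(x,x)$ tend to
$k(x,x)=\|k(\cdot,x)\|^2$, so we have convergence in $L^2$ as well. \qed

\section{Application to rings of automorphic forms}

We now estimate the operator of Theorem \ref{crit} for the ring $R(X_j,L)$.
Its limiting eigenvalues are given by the expansion of Faraut and Kor\'anyi.
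Let ${\cal P}$ be the space of polynomials on $\C^n$.

\begin{thm}{\rm(\cite{FK})}\label{fk}
Let $D$ be irreducible of rank $r$ and characteristic multiplicity $a$, so that
$\kappa\ge(r-1)a+2$. Under the isotropy group of $0$, the space ${\cal P}$ is a
sum of pairwise inequivalent irreducible subspaces ${\cal P}_\m$. They are
indexed by the partitions $\m=(n_1\ge\dots\ge n_r\ge0)$, and ${\cal P}_\m$
consists of homogeneous polynomials of degree $|\m|=\sum n_i$. If $K_\m$ is the
reproducing kernel of ${\cal P}_\m$ for the Fischer inner product, then
$$h(x,z)^{-\la}=\sum_\m(\la)_\m K_\m(x,z),\qquad
(\la)_\m=\prod_{i=1}^r\prod_{s=0}^{n_i-1}
\Bigl(\la-\frac{(i-1)a}{2}+s\Bigr).$$
\end{thm}

For a product of domains we let $\m$ run over tuples of partitions and multiply
the corresponding kernels and coefficients. The spaces ${\cal P}_\m$ are
orthogonal in $H_q$. Comparing the expansion of $k$ with that of the
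reproducing kernel $d_qk^q$, we obtain
\begin{equation}\label{ratio}
d_q\int_Du(z)k(x,z)\,d\mu_q(z)=\frac{(\la)_\m}{(q\la)_\m}\,u(x)
\qquad(u\in{\cal P}_\m).
\end{equation}
Let $q\ge2$. The ratio in (\ref{ratio}) is a product of $|\m|$ factors of the
form $(\la_i+c)/(q\la_i+c)$, where $\la_i+c>0$ by $(*)$. Each factor lies
strictly between 0 and 1. If $\m\ne0$, then one of them has $c=0$ and equals
$1/q$. Considering odd and even $|\m|$ separately, we conclude that
\begin{equation}\label{half}
(-1)^{|\m|}\frac{(\la)_\m}{(q\la)_\m}<\frac12\qquad\hbox{for all }\m\ne0.
\end{equation}

Write $V=V_j$ and put $U_q={\rm im}\,m_q^*=(\ker m_q)^\perp\subset V^{\ot q}$.
This space consists of symmetric tensors, and $U_{q+1}\subset V\ot U_q$. Let
$\tau_q$ be the operator $P_{V\ot U_q}\,\sigma$ on $V\ot U_q$. It is
self-adjoint, has norm at most 1, and is the identity on $U_{q+1}$.

\begin{prop}\label{gap}
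Let $q\ge2$. For large $j$, all eigenvalues of $\tau_q$ on the orthogonal
complement of $U_{q+1}$ in $V\ot U_q$ are less than $1/2$.
\end{prop}

\Pf. Suppose that along a subsequence $\tau_qf_j=t_jf_j$, where $f_j\ne0$,
$f_j\perp U_{q+1}$ and $t_j\ge1/2$. We may assume that $t_j\to t\ge1/2$. Write
$f_j=(1\ot m_q^*)\ph_j$, where $\ph_j(x,y)$ is a section of $L\boxtimes L^q$ on
$X_j\times X_j$, and normalize it by $\max|\ph_j|=1$. Put
$\psi_j=(1\ot S_q)\ph_j$. By Proposition \ref{noether},
$|\psi_j-\ph_j|\le\epsilon_j$ everywhere.

The condition $f_j\perp U_{q+1}$ says that $m_{q+1}f_j=0$, that is,
$\psi_j(y,y)=0$. The eigenvalue equation says that $1\ot m_q$ kills
$\sigma f_j-t_jf_j$. By (\ref{adj}) this reads
\begin{equation}\label{eig}
t_j\psi_j(x,y)=d_q\int_{X_j}\ph_j(y,z)\,b_j(x,z)\,b_j(y,z)^{q-1}d\mu_q(z).
\end{equation}

Let the maximum of $|\ph_j|$ be attained at $(x_j,y_j)$. We claim that the
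distance between $x_j$ and $y_j$ is bounded. By (\ref{eig}) and (\ref{mean}),
$$\frac{1-\epsilon_j}{2}\le
d_qC^{2q-4}\int_{X_j}|b_j|_{x_j,z}\,|b_j|_{y_j,z}\,d\mu(z).$$
By Lemma \ref{berg}, the $L^2$ norm of $z\mapsto|b_j|_{x_j,z}$ outside the ball
of radius $\rho$ about $x_j$ tends to a number $\eta(\rho)$, and
$\eta(\rho)\to0$ as $\rho\to\infty$. The same holds for $y_j$. If the distance
tended to infinity along a subsequence, the two balls would eventually be
disjoint. By the Cauchy--Schwarz inequality, the upper limit of the integral
would then be at most $2\eta(\rho)$ for every $\rho$. This is impossible, and
the claim is proved.

Center the charts at $y_j$ and pass to a subsequence. Then $\ph_j$ and $\psi_j$
converge to the same holomorphic function $\ph$ on $D\times D$. It is nonzero
by the claim, and it vanishes on the diagonal. Let $e\ge1$ be its order of
vanishing along the diagonal. After composing all charts with one element of
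$G$, we may assume that its order at $(0,0)$ is exactly $e$. Then
$$\ph(x,y)=u(x-y)+(\hbox{terms of degree}>e),$$
where $u\ne0$ is a homogeneous polynomial of degree $e$.

Now put $y=0$ in (\ref{eig}) and pass to the limit by (\ref{lim}):
$$t\,\ph(x,0)=d_q\int_D\ph(0,z)\,k(x,z)\,d\mu_q(z).$$
The integral operator on the right commutes with the rotations
$z\mapsto e^{i\theta}z$, so we may take the components of degree $e$. This
gives
$$t\,u(x)=d_q\int_Du(-z)\,k(x,z)\,d\mu_q(z).$$
By (\ref{ratio}), $t=(-1)^{|\m|}(\la)_\m/(q\la)_\m$ for some $\m$ with
$|\m|=e$. This contradicts (\ref{half}). \qed

We can now deduce the main result.

\begin{thm}\label{main}
Let $X$ be a smooth compact quotient of a bounded symmetric domain by a
torsion-free discrete group. Let $L$ be a line bundle on $X$ of weight $\la$,
where $\la_i>\kappa_i-1$ for all $i$. Then there is a number $\rho$ with the
following property. For every finite unramified Galois covering $X'\to X$ of
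injectivity radius greater than $\rho$, the ring $R(X',L)$ is generated in
degree 1, has quadratic relations, and is Koszul.
\end{thm}

\Pf. It is enough to prove the conclusion for all large $j$ in an arbitrary
sequence $X_j$ as above. Put $R=R(X_j,L)$, $V=V_j$ and $S={\rm Sym}\,V$.

We first bound the degrees that have to be examined. For large $j$ the ample
bundle $L$ has no base points on $X_j$, because $\beta_j\to1$ uniformly. So $R$
is a finite $S$-module of depth at least 2. For $s\ge2$ we have
$s\la_i>2\kappa_i-2\ge\kappa_i$, so $L^s\ot K^{-1}$ is positive. By Kodaira's
theorem $H^\nu(X_j,L^s)=0$ for $\nu>0$ and $s\ge2$. Hence $R$ has
Castelnuovo--Mumford regularity at most $n+2$ (see \cite[Ch.~4]{E}):
\begin{equation}\label{reg}
{\rm Tor}^S_i(R,\C)_{i+q}=0\qquad\hbox{for all $i$ and all }q>n+2.
\end{equation}

Take $j$ so large that the conclusions of Propositions \ref{noether} and
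\ref{gap} hold for $2\le q\le n+2$. By Proposition \ref{noether} and
(\ref{reg}) with $i=0$, the ring $R$ is generated by $V$. By (\ref{reg}) with
$i=1$, its relations are generated in degrees $\le n+3$.

For $2\le q\le n+2$, a vector of $(U_2\ot V^{\ot(q-1)})\cap(V\ot U_q)$ is fixed
by $\sigma$, and hence by $\tau_q$. By Proposition \ref{gap} this intersection
is $U_{q+1}$. Taking orthogonal complements we get
$$\ker m_{q+1}=(\ker m_2)\ot V^{\ot(q-1)}+V\ot\ker m_q.$$
So $R$ is quadratic. Finally, $\tau_2$ has no eigenvalue in $(1/2,1)$, and $R$
is Koszul by Theorem \ref{crit}. \qed

\begin{cor}
The canonical ring of every sufficiently deep covering of $X$ is generated in
degree 1 and Koszul. The same holds for the ring of any line bundle $L$ on $X$
such that $c_1(L)=t\,c_1(K)$ in $H^2(X,{\bf R})$ with $t>1-1/\max_i\kappa_i$.
\end{cor}

\Pf. By the $\partial\bar\partial$-lemma, $L$ has a metric whose curvature is
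$t$ times that of $K$. Since $D$ is simply connected, $L$ then has weight
$t\kappa$, which satisfies $(*)$. \qed

\begin{cor}
Let $L$ be a line bundle of degree $\ge g$ on a smooth projective complex curve
of genus $g\ge2$. Then its pull-back to every sufficiently deep covering is
normally generated and has a Koszul ring of sections.
\end{cor}

\Pf. Here $\kappa=2$ and $t=\deg L/(2g-2)>1/2$. \qed

\begin{rem} Condition $(*)$ holds exactly when $h^0(X_j,L)$ grows
proportionally to the degree of the covering. Indeed, if it fails then $H_1=0$,
and the last paragraph of the proof of Lemma \ref{dim} applies with $\nu=0$. We
make no claim about such weights. The proof gives no explicit value of $\rho$.
It uses that the coverings are Galois only in Lemma \ref{berg}.
\end{rem}

\section{On higher syzygies}

A similar passage to the limit applies to the resolution of $R$ over $S$. This
extends the property $N_p$ of \cite{HT} and \cite{S} to all weights satisfying
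$(*)$, though without their explicit bounds. Recall that for a ring generated
in degree 1, property $N_p$ means that ${\rm Tor}^S_i(R,\C)_{i+q}=0$ for
$i\le p$ and $q\ge2$.

\begin{thm}\label{np}
Under the assumptions of Theorem \ref{main}, for each $p$ the bundle $L$ has
property $N_p$ on every sufficiently deep covering of $X$.
\end{thm}

\Pf. By (\ref{reg}) it suffices to show, for fixed $i$ and $q\ge2$, that the
group ${\rm Tor}^S_i(R,\C)_{i+q}$ vanishes on $X_j$ for large $j$. This group
is the homology of the complex
$$\Lambda^{i+1}V\ot R_{q-1}\to\Lambda^iV\ot R_q\to\Lambda^{i-1}V\ot R_{q+1}$$
(see \cite{G}). Suppose that along a subsequence there are nonzero cycles $f_j$
orthogonal to the boundaries in the $L^2$ metric. View $f_j$ as a section
$f_j(x_1,\dots,x_i;y)$, alternating in the $x$'s. Since it is a cycle, it
vanishes for $x_1=y$. Orthogonality to the boundary of
$b_j(\cdot,x_0)\wedge\dots\wedge b_j(\cdot,x_i)\ot b_j(\cdot,y)^{q-1}$ gives
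\begin{equation}\label{harm}
\sum_{s=0}^i(-1)^s\int_{X_j}f_j(x_0,\dots,\widehat{x_s},\dots,x_i;z)\,
b_j(x_s,z)\,b_j(y,z)^{q-1}d\mu_q(z)=0.
\end{equation}
Normalize $f_j$ so that, as a $V^{\ot i}$-valued section of $L^q$, it has
maximal length 1.

For a unit vector $u_j\in V^{\ot(i-r)}$ put
$$F_j(x_1,\dots,x_r;y)=\langle f_j(x_1,\dots,x_r,\cdot\,;y),u_j\rangle.$$
By (\ref{mean}) these sections have uniformly bounded length. Let $r\le i$ be
the largest number for which one can choose a subsequence, charts and vectors
$u_j$ so that the $F_j$ converge to a function $F\ne0$. Such a choice exists
for $r=0$ by the normalization. Fix a choice for the largest $r$. If $r<i$,
then by maximality
\begin{equation}\label{far}
\|f_j(x_0,\dots,x_r,\cdot\,;z)\|\to0\qquad
\hbox{for all }x_0,\dots,x_r,z\in D.
\end{equation}
Here the norm is the $L^2$ norm in the omitted variables and the length in the
others, and it is uniformly bounded.

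Pair (\ref{harm}) with $u_j$ in the variables $x_{r+1},\dots,x_i$. In a term
with $s>r$, the kernel $b_j(x_s,z)$ has the effect of evaluating one variable
of $u_j$ at $z$. As $\|u_j\|=1$, the Cauchy--Schwarz inequality bounds the
squared length of this term by
$$\int_{X_j}\|f_j(x_0,\dots,x_r,\cdot\,;z)\|^2\,|b_j|_{y,z}^{2q-2}\,d\mu(z).$$
This tends to zero by (\ref{far}), (\ref{mean}) and Lemma \ref{berg}. To the
terms with $s\le r$ we apply (\ref{lim}). The result is
$$\sum_{s=0}^r(-1)^s\int_DF(x_0,\dots,\widehat{x_s},\dots,x_r;z)\,
k(x_s,z)\,k(y,z)^{q-1}d\mu_q(z)=0.$$
Moreover $F$ is alternating in the $x$'s, and if $r\ge1$ it vanishes for
$x_1=y$.

These conditions are invariant under simultaneous rotation of the variables. So
we may replace $F$ by a nonzero homogeneous component. Then $F$ is a cycle of
the complex $\Lambda^\bullet{\cal P}\ot{\cal P}$, with the usual differential
$\partial$. The last identity says that $F$ is orthogonal in
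$H_1^{\ot r}\ot H_q$ to
$$\partial\bigl(k(\cdot,x_0)\wedge\dots\wedge k(\cdot,x_r)\ot
k(\cdot,y)^{q-1}\bigr).$$
By Theorem \ref{fk} and $(*)$, the Taylor coefficients of $k(\cdot,x)$ in
$\bar x$ at the origin span ${\cal P}$, and so do those of $k(\cdot,x)^{q-1}$.
Hence $F$ is orthogonal to all of
$\partial(\Lambda^{r+1}{\cal P}\ot{\cal P})$. But ${\cal P}$ contains the
constant 1, and $F=\partial(1\wedge F)$ because $F$ is a cycle. Thus $F=0$, a
contradiction. \qed

\end{document}
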